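# PairDebug: Non-Destructive Assertions for Fault-Tolerant Quantum Programs Without Added Qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

SynDebug brought assertions to fault-tolerant quantum programs with no added qubits and 1.8% added depth on average. However, its entanglement assertion destroys the state, cannot see relative phases, and has no fault-distance guarantee. We present PairDebug, which asserts any stabilizer predicate without disturbing a correct state. It adds no qubits and leaves syndrome extraction unchanged. It uses parity measurements on at most two data qubits, placed in layers where those qubits would otherwise idle.

Our main theorem covers every logical Pauli operator of every low-density parity-check (LDPC) stabilizer code of sufficient distance. An operator of weight $W$ is measured with circuit-level fault distance at least $d$, the effective distance of the memory, or $d-1$ if $W$ is odd. The construction borrows $O(1+W/n)$ other $n$-qubit patches, which keep their live data. Two variants need no other patches. The general constants are large, so we also give small explicit constructions for the codes that SynDebug evaluates. All results are proved, and we report no experiments.

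## 1 Introduction

Error correction preserves a wrong logical state as faithfully as a right one, so fault-tolerant programs need debugging tools of their own. DiBrita, Lange, and Patel [1] proposed SynDebug for this purpose. It compiles statistical assertions [2] into readouts of individual logical qubits. It adds no qubits, and its reported depth overhead is 1.8% on average and 14.3% in the worst listed case.

**The Problem.** Reading logical qubits one at a time collapses any entanglement between them. An entanglement assertion in SynDebug therefore ends the run, and relative phases go unchecked. The implementation also supports only one logical qubit per patch, and nothing bounds the number of physical faults that can corrupt a verdict or the program.

**The Gap.** Joint logical measurements would remove these limitations, but they normally cost qubits. The best general code-surgery bound we know is $O(W\log W)$ ancillas for an operator of weight $W$ [10]. Ancilla-free methods exist for products across patches [11, 14] and for explicit examples [15]. We know of no earlier ancilla-free method that provably keeps the distance for an arbitrary operator of an arbitrary LDPC code.

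**Design Principles.** We keep SynDebug's budget of no new qubits. We also require that the error-correction circuit stay unchanged and that all guarantees be proved.

**Our Solution.** PairDebug cuts a representative of the asserted operator into two-qubit pieces and measures the pieces. Cut carelessly, the pieces reveal other logical information or shorten logical errors. We first multiply the operator by stabilizers of other patches. These act as small cat states that are already present in the machine. We wire them into an expander so that any shortcut an error gains in one patch costs at least as many faults elsewhere.

**We make the following contributions:**

- Every logical Pauli operator of an LDPC code can be asserted with no added qubits and no added layers per round, at fault distance $d$ or $d-1$ (Theorem 1).
- Without other patches, distance $(1-\varepsilon)d-O(1)$ is attainable when $W$ is a small fraction of the qubits (Theorem 2). Pieces of constant weight give distance $\Omega(d)$ for every $W$ (Theorem 3).
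- One-qubit pieces cannot suffice, so weight two is optimal (Proposition 1).
- For the surface code, any product of logical $X$ and $Z$ operators on any number of patches gets a fault-tolerant verdict from a single measurement layer (Proposition 3).

| Method | Added qubits | Operators | Entangled state survives | Fault-distance guarantee |
|---|---|---|---|---|
| SynDebug [1] | 0 | one-qubit $X$, $Z$ | no | none |
| Ancilla surgery [9, 10] | $O(W\log W)$ | all Paulis | yes | phenomenological |
| Ancilla-free dissection [15] | 0 | explicit examples | yes | phenomenological |
| Theorem 1 | 0 | all Paulis | yes | circuit level |

## 2 Brief and Relevant Background

### 2.1 Codes and Faults

A machine consists of patches of an $[[n,k]]$ stabilizer code with $k\ge1$. Each check has weight at most $\Delta$, and each qubit lies in at most $\Delta$ checks. Let $\mathcal S$ be the stabilizer group of the machine and $\mathcal N$ its normalizer. We ignore the phases of errors. Distances between data qubits refer to the graph in which two qubits are adjacent if they share a check.

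A *round* measures every check using one check qubit per check. A *fault* is a flipped outcome or an arbitrary Pauli error on the qubits of one operation, including idling. Propagated to the end of its round, a fault flips some outcomes of that round and leaves an error on the data. These data errors, together with all one-qubit Paulis, are the *elementary errors*.

We use the usual extraction circuits, in which each check qubit, up to a change of basis, controls Pauli gates on its check. An error on a check qubit then spreads only to that check's support, and an error on a data qubit only flips outcomes. So every elementary error is supported within one check.

The *effective distance* $d$ is the least number of elementary errors whose product lies in $\mathcal N\setminus\mathcal S$. It equals the code distance under phenomenological noise, where rounds suffer only one-qubit errors and flipped outcomes. The two also agree for the rotated surface code with its standard schedule [19].

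### 2.2 The Idle Window

Take the extraction circuits of [1, Fig. 3], run in synchronous rounds. Between the entangling gates of consecutive rounds there are four layers: Hadamard, measurement, reset, and Hadamard. These act only on check qubits. We call this interval the *window*.

We count any two-qubit Clifford as one gate and allow gates between any two data qubits. Measured qubits remain available afterwards.

## 3 Motivation for PairDebug

**Why Separate Readouts Miss Bugs.** Let $|\Phi^\pm\rangle=(|00\rangle\pm|11\rangle)/\sqrt2$. These two states and their equal mixture, which is separable, have identical computational-basis statistics. A correlation test on those statistics cannot distinguish them at any shot count.

**Why No Patch-by-Patch Test Can Be Non-Destructive.** Changing bases does not help if the correct state must survive.

**Proposition 1.** Suppose a test on two patches with $k=1$ uses only operations within patches and classical communication. If it always returns the encoded $|\Phi^+\rangle$ unchanged, then its outcome has the same distribution on $|\Phi^+\rangle$ and $|\Phi^-\rangle$.

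*Proof.* Each branch of the test has a product Kraus operator with $(A\otimes B)|\Phi^+\rangle=c|\Phi^+\rangle$. If $c\neq0$, then $A$ and $B$ map the code spaces onto themselves, and $AB^T=cI$ as $2\times2$ matrices. On $|\Phi^-\rangle$ this branch has probability

$$\tfrac12\|AZB^T\|_F^2=\tfrac12|c|^2\|AZA^{-1}\|_F^2\ge|c|^2,$$

because $AZA^{-1}$ has eigenvalues $\pm1$. Every branch is thus at least as likely on $|\Phi^-\rangle$ as on $|\Phi^+\rangle$. Both distributions sum to one, so they are equal. ∎

## 4 PairDebug's High-level Design

### 4.1 Requirements for PairDebug's Design

We adopt the five requirements of [1]: (R1) generality, (R2) no added qubits, (R3) little added time, (R4) scalability, and (R5) a logical-level interface. We add two more:

- **(R6) Transparency.** A state that satisfies the assertion is left unchanged.
- **(R7) Fault tolerance.** The verdict and the program data both have a proven fault distance.

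### 4.2 Design of PairDebug's Assertions

**Splits.** Let $P$ be a nontrivial logical Pauli operator. A *split* of $P$ is a representative $\tilde P\in P\mathcal S$ with a partition of its support into *pieces*. Let $M_e$ be the restriction of $\tilde P$ to piece $e$, with signs chosen so that $\prod_eM_e=\tilde P$. For a set $T$ of pieces, write $M_T=\prod_{e\in T}M_e$.

A piece of weight at most two is measured in three layers. Apply a Clifford that maps $M_e$ to a one-qubit $Z$, measure that qubit, and undo the Clifford. A fault in this circuit may flip the outcome and leaves an arbitrary Pauli on the piece, which we call a *piece error*.

**Definition.** For $\delta\ge1$, a split is *$\delta$-safe* if

$$EM_T\in\mathcal N\quad\Longrightarrow\quad EM_T\in\mathcal S\cup P\mathcal S$$

for every $T$ and every product $E$ of fewer than $\delta$ elementary or piece errors.

**Protocol.**

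1. Measure all pieces in one window, then run a round. The window's *verdict* is the product of its outcomes. Do this $r$ times.
2. Run $d-1$ further rounds.
3. Find $V$ such that $M_V$ has the final syndrome, and add $M_V$ to the Pauli frame.

The record is *consistent* if the verdicts agree, every syndrome is that of some $M_T$, and the last $d$ syndromes agree. The next two lemmas are the standard gauge-fixing analysis [11, 12], adapted to our fault model.

**Lemma 1.** Without faults, the protocol for a 1-safe split is the projective measurement of $P$. Every verdict equals its outcome $\lambda$, and $|\psi\rangle$ becomes $\Pi_\lambda|\psi\rangle$, where $\Pi_\lambda=(I+\lambda P)/2$.

*Proof.* Suppose the state before a window is $M_U|\phi\rangle$, with $|\phi\rangle$ in the code space. Outcomes $\mu_e$ with product $\lambda$ apply a multiple of $\sum_T\mu_TM_T$, where $\mu_T=\prod_{e\in T}\mu_e$. The next round keeps the terms of one syndrome. These form a coset $T_0+H$ of the group $H=\{T:M_T\in\mathcal N\}$, where $+$ is symmetric difference. The state is then proportional to

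$$M_{T_0+U}\sum_{T\in H}\mu_TM_T|\phi\rangle.$$

By safety, each $M_T$ with $T\in H$ acts on the code space as $\pm I$ or $\pm P$. On each eigenspace of $P$, the sum is therefore a character sum and equals $|H|$ or $0$. The set of all pieces lies in $H$ and contributes $\lambda P$, so the sum vanishes where $P=-\lambda$.

The result is a state-independent multiple of $M_{T_0+U}\Pi_\lambda|\phi\rangle$. Induct over the windows. Step 3 removes the prefactor up to sign, again by safety. ∎

**Lemma 2.** Let the split be $\delta$-safe with $\delta\le d$. Suppose the input carries $s_0$ elementary errors, $s$ faults occur, $s_0+s<\delta$, and the record is consistent. Then the output is $\Pi_\lambda|\psi\rangle$ up to at most $s$ elementary errors. If $r\ge\delta$, the reported verdict is $\lambda$.

*Proof.* The circuit is Clifford. A faulty run is therefore an ideal run, with some outcome $\lambda$, modified by flipped outcomes and an accumulated data error $E$. At all times $E$ is a product of fewer than $\delta$ elementary or piece errors.

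One of the last $d$ rounds is fault-free. The state there is $EM_T\Pi_\lambda|\psi\rangle$ for some $T$, and by consistency its syndrome is that of $M_V$. So $EM_{T+V}\in\mathcal N$, and by safety this operator acts as a phase on $\Pi_\lambda|\psi\rangle$. Only errors from later faults remain.

If $r\ge\delta$, some window and the round after it are both fault-free. Consistency gives $EM_{T'}\in\mathcal N$ there for some $T'$, and hence $EM_{T'}\in\mathcal S\cup P\mathcal S$. Thus $E$ commutes with $\tilde P$, and that window reports $\lambda$. All verdicts agree with it. ∎

We summarize Lemma 2 by saying that the protocol has *fault distance* at least $\delta$. Consistency is a linear condition, so minimum-weight decoding tolerates fewer than $\delta/2$ faults. The program data are protected even for $r=1$; repetition serves only the verdict.

**The Assertion.** The call `assert_stabilizer(P1, ..., Pm)` takes independent, commuting, signed logical Paulis. It measures them in turn and passes if every verdict is $+1$.

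Let $\Pi$ project onto their joint $+1$ eigenspace. By Lemma 1, a state $\sigma$ passes with probability $F=\operatorname{tr}(\Pi\sigma)$. If $F=1$, the state is unchanged, whatever its amplitudes within that subspace and its entanglement with the rest of the program.

As in stabilizer verification [20], one can instead measure $t$ independent uniform elements of the generated group. Each projector $(I+P)/2$ averages to $\Pi+(I-\Pi)/2$. The pass probability is then $F+2^{-t}(1-F)$, regardless of $m$.

### 4.3 How PairDebug Meets Each Requirement

Only data qubits are used (R2). Three layers fit in the four-layer window, so no round gets longer (R3). The assertion is one logical-level call and needs no simulation (R4, R5). Lemmas 1 and 2 give R6 and R7 for any safe split. What remains is R1, the existence of safe splits, which Section 5 proves.

### 4.4 Scope and Coverage of PairDebug

**Time.** The full guarantee takes $r+d-1$ rounds per operator, with no logical gates on the patches involved. If the program has no such idle stretch, rounds must be added.

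If one-qubit basis changes are counted separately, a piece takes up to five layers. It then fits in the window's duration whenever a reset lasts as long as two entangling gates. Qubit transport is not counted. The same scheduling would also hide SynDebug's readouts, so our gain lies in what can be asserted at this cost.

**Noise.** We prove fault distance and do not prove a threshold. Each verdict is a parity of $\Theta(W)$ outcomes, so repetition is effective only when the physical error rate is well below $1/W$. Ancilla surgery does not have this restriction.

**Predicates.** We cover stabilizer subspaces. Being in some unspecified superposition is not such a predicate and still needs a destructive test.

## 5 Implementation Details of PairDebug

In this section we assume $d\ge\Delta$. We also assume that the code fixes no qubit or pair of qubits in a pure state, since such qubits could be deleted. Let $P$ be any nontrivial logical Pauli of weight $W$, on any number of patches.

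**Theorem 1.** Given $O_\Delta(1+W/n)$ patches outside the support of $P$, in any logical state, $P$ has a split into $O_\Delta(W)$ pieces of weight at most two. The split is $d$-safe if $W$ is even and $(d-1)$-safe if $W$ is odd.

**Theorem 2.** For every $\varepsilon>0$ there are $c(\Delta,\varepsilon)>0$ and $C(\Delta)$ with the following property. Suppose $P$ lies in a set of patches with $n'$ data qubits, possibly a single patch, and $W\le cn'$. Then $P$ has a split within those patches, with pieces of weight at most two, that is $\delta$-safe for all $\delta\le(1-\varepsilon)d-C$.

**Theorem 3.** With no condition on $W$, the support of $P$ itself has a split into pieces of weight $\Delta^{O(1)}$ that is $\lceil d/\Delta^{O(1)}\rceil$-safe. The pieces can be measured in $O(\log\Delta)$ layers.

### 5.1 Building Blocks

**Cats.** A *cat* is a stabilizer of weight at least three, supported within one check, none of whose nonempty proper restrictions lies in $\mathcal N$.

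**Lemma 3.** Every data qubit lies in the support of a cat.

*Proof.* A proper restriction of a check has weight below $d$, so if it lies in $\mathcal N$ it is a stabilizer. Each check is therefore a product of disjointly supported stabilizers that cannot be split further.

No one-qubit Pauli on a qubit $q$ lies in $\mathcal N$, since it would be a stabilizer and fix $q$. So two of these factors anticommute at $q$. They commute overall, so they also anticommute at another qubit. If both had weight two, they would fix a two-qubit state. Hence one of them is a cat. ∎

**Lemma 4.** For each $\kappa\ge3$ there is $h>0$ with the following property. For every $R$ and every even $W\ge2$, some graph $\Gamma$ with $W$ leaves and $O_{\kappa,R}(W)$ inner vertices of degree $\kappa$ satisfies:

- (a) Every cycle is longer than $R$, and the neighbors of distinct leaves are more than $R$ apart.
- (b) Every nonempty set $U$ of at most half the inner vertices has at least $\max(2,h|U|)$ edges to other inner vertices.

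*Proof.* We use two results of Bollobás on random $\kappa$-regular graphs of growing even order. For some $h\in(0,1]$, with probability tending to one, every set $U$ of at most half the vertices has at least $2h|U|$ outgoing edges [16]. The probability of having no cycle of length at most $R+1$ tends to a positive limit [17]. So graphs with both properties exist for all large even orders.

We may assume $R\ge4/h$. Take such a graph of order $O_{\kappa,R}(W)$, and greedily choose $W/2$ edges that are pairwise more than $R$ apart. Delete them and attach a leaf to each endpoint. This gives (a).

For (b), it suffices to treat connected $U$. Such a set contains at most $\max(1,2|U|/R)$ of the endpoints, because they are more than $R$ apart. If $|U|\ge2/h$, at most $h|U|/2$ outgoing edges were deleted, so at least $h|U|\ge2$ remain. Otherwise $U$ induces a tree with at most one endpoint. It then has at least $\kappa|U|-2(|U|-1)-1\ge|U|+1$ edges to other inner vertices. ∎

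### 5.2 The Cat Network

By Lemma 3, greedy selection, and the pigeonhole principle, each patch contains $\Omega_\Delta(n)$ cats of a common weight $\kappa$ at pairwise distance at least 4. Set

$$\rho=\lceil(3\kappa+1)/h\rceil+3,\qquad R=2\rho+2,$$

and take $\Gamma$ from Lemma 4. Identify its leaves with the qubits in the support of $P$, which we call *terminals*. If $W$ is odd, use one additional dummy leaf.

Assign a cat to each inner vertex, so that the chosen cats are at distance at least 4 from each other and from the terminals. Identify the $\kappa$ edges at a vertex with the $\kappa$ qubits of its cat. Let $\tilde P$ be $P$ times all the chosen cats. Each edge of $\Gamma$ then names two qubits of $\tilde P$, or one for the dummy edge. These are the pieces.

Now fix $Q=EM_T\in\mathcal N$, where $E$ is a product of $s$ errors. An edge is *faulty* if it carries a piece error. An error *hits* a cat if it is an elementary error acting within distance 1 of the cat, or a piece error on one of the cat's edges. An elementary error hits at most one cat, and a piece error hits at most two.

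If a cat is not hit, the restriction of $M_T$ to it commutes with every check. By the definition of a cat, $T$ then contains all of its edges or none. We call the cat *full* in the first case.

We make two normalizations, in this order:

1. At most half of the cats are unhit and full. Otherwise, replace $T$ by its complement, which multiplies $Q$ by $\tilde P$.
2. Every faulty edge is in $T$. Otherwise, add the edge $e$ to $T$ and multiply its error by $M_e$. This changes neither $Q$ nor any unhit cat.

To prove safety, it now suffices to show $Q\in\mathcal S$.

**Lemma 5.** Let $Z$ be a set of vertices of $\Gamma$ that are pairwise more than $R$ apart. Call an error *remote* if it hits a cat outside $Z$ and is not a piece error on an edge at $Z$. Then the number of non-faulty edges of $T$ from $Z$ to inner vertices is at most the number of remote errors.

*Proof.* Consider the graph formed by the inner vertices outside $Z$ and the edges of $T$ between them. Faulty edges are in $T$, so no error hits two of its components. We may therefore count one component at a time.

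Let $K$ be a component joined to $Z$ by $\ell\ge1$ edges of $T$. Let $B$ be its hit cats and $U=K\setminus B$. Every cat in $K$ has an edge in $T$, so the cats in $U$ are full. Their edges to other inner vertices thus end in $B$ or in $Z$. If $U$ is nonempty, Lemma 4(b) gives

$$\max(2,h|U|)\le\kappa|B|+\ell.\tag{1}$$

Suppose $\ell=1$. If the one edge is faulty, there is nothing to count. Otherwise no faulty edge joins $K$ to $Z$, so every error that hits $K$ is remote. There is such an error, since $B=\emptyset$ would contradict (1).

Suppose $\ell\ge2$. Within $K$, the ends of the $\ell$ edges are pairwise more than $R-2=2\rho$ apart. This follows from the spacing of $Z$, or from Lemma 4(a) for edges at the same vertex of $Z$. Since $K$ is connected, $|K|\ge\rho\ell$.

If $|B|<3\ell$, then (1) gives $|K|<(3\kappa+1)\ell/h+3\ell\le\rho\ell$, a contradiction. So at least $2\ell$ cats of $B$ have no edge of $T$ to $Z$. Only remote errors hit these cats, and each hits at most two. Hence at least $\ell$ remote errors hit $K$. ∎

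### 5.3 Proof of Theorem 1

**Placing the Cats.** For each terminal $x$, fix a check $c_x$ that anticommutes with the factor of $P$ at $x$. The *anchors* of an inner vertex $v$ are $v$ itself and, if $v$ is adjacent to a terminal $x$, the other terminals in the support of $c_x$.

Two inner vertices *conflict* in either of two cases:

- They have anchors within distance $R$ of each other in $\Gamma$.
- They are adjacent to terminals $x,y$ such that the supports of $c_x$ and $c_y$ are within distance 1.

Each vertex has $O_\Delta(1)$ conflicts, so greedy coloring gives $O_\Delta(1)$ conflict-free classes. Divide each class into groups small enough for one patch's supply of $\Omega_\Delta(n)$ cats. Give each group its own *host* patch outside the support of $P$. This uses $O_\Delta(1+W/n)$ hosts. Adjacent inner vertices conflict, so each piece has at most one qubit in any patch.

**Counting in One Patch.** Fix a patch $i$. Let $Q_i\in\mathcal N$ be the restriction of $Q$ to it, and let $Z_0$ be the vertices of $\Gamma$ that lie in it.

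Call an error *local* if it is an elementary error in patch $i$ or a piece error on an edge at $Z_0$. Call an edge *live* if it is in $T$, is not faulty, and meets $Z_0$. Then $Q_i$ is a product of at most one elementary error per local error and one per live edge. Here the factor $M_e$ of a faulty edge is absorbed into that edge's error.

We will charge each live edge, except possibly the dummy edge, to a distinct non-local error. Then $Q_i$ is a product of at most $s$ elementary errors, or $s+1$ if $W$ is odd.

If $i$ is not a host, $Z_0$ consists of terminals. Lemma 5 with $Z=Z_0$ supplies the charges, because remote errors are non-local.

If $i$ is a host, start with $Z=Z_0$ and consider each live edge from some $v\in Z_0$ to a terminal $x$. Since $Q$ commutes with $c_x$, something must cancel the anticommutation at $x$. There are two cases:

1. An elementary error acts on the support of $c_x$. Charge that error. It lies outside the hosts, so it is non-local and hits no cat. By the second conflict rule it is charged only once.
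2. Otherwise, another terminal $x'$ in the support of $c_x$ has its edge in $T$. Add one such $x'$ to $Z$. If its edge is faulty, charge the error on that edge. If not, let that edge stand in for the live edge.

Each added terminal is an anchor of its vertex $v$. By the first conflict rule and Lemma 4(a), the added terminals are distinct, and all vertices of $Z$ are more than $R$ apart. In particular, the errors charged in case 2 are non-local.

Lemma 5 now charges the stand-in edges, and all live edges from $Z_0$ to inner vertices, to distinct remote errors. Remote errors are non-local, and none of them was charged in cases 1 and 2.

So if $s<d$ for even $W$, or $s<d-1$ for odd $W$, every $Q_i$ is a product of fewer than $d$ elementary errors. Hence every $Q_i$ lies in $\mathcal S$, and so does $Q$. ∎

### 5.4 Proof of Theorem 2

Let $D$ be a large constant. For small enough $c$, Lemma 3 supplies enough cats of a common weight at distance at least $D$ from each other and from the terminals. Assign them to the inner vertices arbitrarily.

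Apply Lemma 5 with $Z$ the set of all terminals. Each faulty terminal edge carries its own error, which hits a cat and is not remote. So the number of terminals whose edge is in $T$ is at most the number of errors that hit a cat. Therefore $Q$ is a product of two kinds of factor:

- At most $s$ *small factors*, each an elementary error. These are the errors that hit no cat, and a one-qubit Pauli on each terminal whose edge is in $T$.
- One *cat factor* per cat, supported within distance 2 of it. Each has weight at most some $C(\Delta)$.

Link two factors if their supports are within distance 1. No check meets two connected components, so the product over each component lies in $\mathcal N$. If $Q\notin\mathcal S$, some component has a product outside $\mathcal S$. If it has $a$ small factors and $b$ cat factors, then $a+Cb\ge d$.

If $b\ge2$, a chain of small factors leads from each of its cats to another. Each link advances by at most 2. For large $D$, at least $D/5$ small factors therefore lie at distance less than $D/2$ from each of these cats. These neighborhoods are disjoint, so in all cases $b\le1+5a/D$. Taking $D\ge5C/\varepsilon$ gives

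$$s\ge a\ge\frac{d-C}{1+5C/D}\ge(1-\varepsilon)d-C.\qquad∎$$

### 5.5 Proof of Theorem 3

Greedily choose $m\ge W/\Delta^{O(1)}$ terminals $x_j$ whose checks $c_{x_j}$ have disjoint supports. If $m<6$, then $W=\Delta^{O(1)}$ and a single piece suffices.

Otherwise, round $m$ down to a multiple of 3. Take a cubic graph with $m$ edges and edge expansion at least an absolute constant $h_0>0$. Large orders are covered by [16], and for the finitely many others any connected cubic graph will do. Its vertices index the pieces.

Let $A_j$ be the set of qubits at which $P$ and $c_{x_j}$ anticommute. It contains $x_j$ and has even size. If the $j$th edge is $uv$, put $x_j$ in piece $u$ and $A_j\setminus\{x_j\}$ in piece $v$. Spread the remaining terminals evenly. All pieces and checks then have weight at most some $b=\Delta^{O(1)}$. Moreover, $M_T$ anticommutes with $c_{x_j}$ exactly when the $j$th edge leaves $T$.

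Let $EM_T\in\mathcal N$, with $E$ a product of $s$ errors. After complementing, $T$ contains at most half the pieces. The weight of $E$ is at most $bs$, so $E$ anticommutes with at most $bs$ of the disjoint checks. Thus $h_0|T|\le bs$, and $EM_T$ has weight at most $(b+b^2/h_0)s$. When this is below $d$, it lies in $\mathcal S$.

A binary tree of two-qubit Cliffords measures each piece in $2\lceil\log_2b\rceil+1$ layers. ∎

## 6 Case Studies of PairDebug's Usage

The constants in Theorems 1 and 2 are far too large for near-term machines. For the three workloads of [1], small splits suffice and no hosts are needed.

### 6.1 Demonstration 1: State Preparation

**Methodology.** Take one patch of a CSS code with $k=1$ and a $Z$-type logical operator $L$. Use one-qubit pieces. This recovers the kind of readout that SynDebug performs. The $X$-type case is symmetric.

**Results.** Under phenomenological noise this split is $d$-safe. The $X$ part of $EM_T\in\mathcal N$ equals that of $E$, so it has weight below $d$ and is a stabilizer. Hence $EM_T\in\mathcal S\cup L\mathcal S$.

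### 6.2 Demonstration 2: Entanglement Across Many Patches

**Methodology.** Let $P=L_1\otimes\cdots\otimes L_w$ act on $w\ge2$ patches, where each $L_i$ is a nontrivial logical operator of weight exactly $d\ge2$. We use the pattern of Harary's highly connected graphs [18].

Arrange the patches in a ring and place $\lfloor d/2\rfloor$ pairs on each link. If $d$ is odd, one qubit per patch remains. With $m=\lfloor w/2\rfloor$, pair the remaining qubits of patches $j$ and $j+m$ for $1\le j\le m$. If $w$ is also odd, the last qubit either stands alone or joins one of these pairs.

**Results.** For $w=2$ this is subsystem lattice surgery [11]. Larger $w$ may overlap with [14], so we claim no priority for the next statement.

**Proposition 2.** The ring split is $d$-safe if no qubit stands alone, and $(d-1)$-safe otherwise.

*Proof.* Every bipartition of the patches cuts at least two links, so at least $2\lfloor d/2\rfloor$ pieces cross it. Suppose $d$ is odd and no qubit stands alone. If four or more links are cut, at least $2(d-1)\ge d$ pieces cross. Otherwise the smaller side is an arc of at most $m$ patches. It contains no pair $\{j,j+m\}$, so one further piece crosses.

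Let $Q=EM_T\in\mathcal N\setminus(\mathcal S\cup P\mathcal S)$, with $E$ a product of $s<d$ errors. Outside the ring, $Q$ is a stabilizer. On the ring, some $i$ has $Q_i\notin\mathcal S$, some $i$ has $Q_iL_i\notin\mathcal S$, and every $i$ satisfies at least one of these. Since $w\ge2$, we can partition the ring into nonempty sets $A$ and $B$, with the first condition on $A$ and the second on $B$.

Let patch $i$ have $f_i$ elementary errors. Of its $d$ measured qubits, let $\varphi_i$ lie in faulty pieces, $t_i$ in other pieces of $T$, and $u_i$ in the remaining pieces.

For $i\in A$ we have $f_i+\varphi_i+t_i\ge d$, so $f_i\ge u_i$. For $i\in B$ we similarly have $f_i\ge t_i$. Each crossing piece is faulty, or is counted by $u_i$ at an end in $A$, or is counted by $t_i$ at an end in $B$. So $s$ is at least the number of crossing pieces. ∎

The three-qubit piece takes five layers, and it is sometimes necessary for distance $d$. In the Steane code, stabilizers have even weight and nontrivial logical operators have odd weight. For odd $w\ge3$, any split with pieces of weight at most two thus has a one-qubit piece. Two errors complete that piece to a logical operator on a single patch.

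For a CSS code with $k=1$ under phenomenological noise, the proof also applies when all $L_i$ are the same lightest $X$-type operator, or the same lightest $Z$-type operator. The argument of Section 6.1 puts each $Q_i$ in $\mathcal S\cup L_i\mathcal S$, and the count proceeds with that operator's weight in place of $d$. This covers Bell and GHZ assertions, including their signs, on every code evaluated in [1].

**Proposition 3.** Consider the rotated surface code with its standard schedule, and let each $L_i$ be a logical $X$ or $Z$. Then a single window ($r=1$) achieves the distance of Proposition 2 for both data and verdict under circuit-level faults.

*Proof.* Each $L_i$ has $d$ disjoint parallel representatives, which we call lines. Its conjugate has $d$ perpendicular representatives, which we call crosslines. For every $a$, apply the ring split to the $a$th lines of all patches, pairing the same crossline positions for every $a$. Measure all $d$ splits in one window, and require their $d$ verdicts to agree.

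In the standard schedule, the $X$ and $Z$ parts of an elementary error are each, up to a check, a one-qubit error or a pair perpendicular to the logical operator of the same type [19]. So an elementary error anticommutes with at most one line and at most one crossline.

Let $Q=EM_T\in\mathcal N$, where $T$ ranges over all pieces and $E$ has fewer than $d$ errors. Every line commutes with every piece, and on each ring patch some line commutes with $E$. Thus $Q_i\in\mathcal S\cup L_i\mathcal S$.

If $Q\notin\mathcal S\cup P\mathcal S$, these two cases define a bipartition of the ring. For each crossing piece of the ring pattern, multiply its crosslines on two patches on opposite sides. This product commutes with all pieces and anticommutes with $Q$, and therefore anticommutes with $E$. Each error anticommutes with at most one such product. So $E$ has at least as many errors as there are crossing pieces, which is the required safety.

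The proof of Lemma 1 applies to each of the $d$ representatives, so all ideal verdicts equal $\lambda$. The data part of Lemma 2 is unchanged. Each fault or input error alters at most one verdict, so with fewer than $d$ of them, agreeing verdicts are correct. ∎

### 6.3 Demonstration 3: Shor's Algorithm

**Methodology.** Use the instance of [1], with modulus 15 and base 7. Let $c$ be a control qubit in $|+\rangle$, and let working bit $j$ have value $2^j$. Controlled multiplication of $|1\rangle$ by $7^2\equiv4$ should give $(|0\rangle|1\rangle+|1\rangle|4\rangle)/\sqrt2$. We assert its stabilizers:

$$X_cX_0X_2,\qquad Z_cZ_2,\qquad -Z_cZ_0,\qquad Z_1,\qquad Z_3.$$

**Results.** By Lemma 1, a correct program passes and continues. A stray relative phase $\theta$ is caught with probability $\sin^2(\theta/2)$ per run, so a sign error is caught with certainty. Scratch data that records the control value is caught with probability $1/2$. Neither bug changes the computational-basis statistics of the two registers.

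The reachable residues 1, 4, 7, and 13 all have odd binary weight. So $-Z_0Z_1Z_2Z_3$ can be asserted after every multiplication without disturbing period finding.

## 7 Related Work

Statistical assertions are due to Huang and Martonosi [2], and SynDebug [1] moved them to encoded programs. Non-destructive assertions on unencoded qubits use projections [3] or ancillas [4], and our assertion semantics are those of [3]. Recent work studies the cost of multiple assertions [5] and simulator-based assertions [6].

Logical measurement by cat states goes back to Shor [7] and is still being refined [8]. The use of expanders to preserve distance comes from code surgery [9], whose ancilla cost was reduced to $O(W\log W)$ in [10]. These methods prepare their resource states on separate qubits, whereas our cats are stabilizers of occupied patches.

The closest work is ancilla-free. Poulsen Nautrup, Friis, and Briegel [11] join two patches with two-qubit measurements, and Vuillot et al. [12] analyze such operations as gauge fixing. Alternating pair measurements with syndrome rounds appears in [13]. Wolanski [14] measures Pauli products between LDPC blocks through a subsystem code without ancillas. Dissection [15] measures sections of a logical operator alongside the memory's checks. It gives examples that keep the phenomenological distance with no auxiliary qubits.

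The idea of splitting an operator is therefore not ours. Our contribution is the proof that safe splits exist for arbitrary operators of arbitrary LDPC codes, with pieces of optimal weight and under circuit-level faults. Our comparison with the very recent preprints [14, 15] rests on excerpts rather than their full texts.

## 8 Conclusion

Within SynDebug's qubit budget, and without lengthening a syndrome round, assertions can be non-destructive, phase-sensitive, and fault-tolerant. This holds for all logical Pauli operators of LDPC codes, given enough occupied patches to borrow, and costs at most one unit of effective distance. Making the general constants practical and obtaining a threshold for the verdict remain open.
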